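\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Lift}{\mathsf{Lift}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\glue}{\mathsf{glue}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\const}[1]{\underline{#1}}

\title{Symmetric Products in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

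\begin{document}
\maketitle

\begin{abstract}
The $n$-th \emph{symmetric product} of a space is the strict quotient of its $n$-th power by the symmetric group. Homotopy type theory has no strict quotients, so it is a problem to define symmetric products at all, and a further one to show that the symmetric product of a set is a set. Solutions were known for $n=2$ and $n=3$.

We solve both problems for every numeral $n$, and for every group of permutations of $n$ letters. The symmetric product of an arbitrary type is built as an iterated pushout, with no truncation constructor. It sends sets to sets, without any assumption of decidable equality, and in the simplicial model it is the classical symmetric product.

The construction and the proofs are carried out in two-level type theory, and transferred to ordinary homotopy type theory by conservativity. They rest on a general result: a filtered category of bounded rank has contractible realisation, provably in type theory.
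\end{abstract}

\section{Introduction}

An \emph{unordered tuple} is a list whose order has been forgotten. In set theory, the unordered $n$-tuples of elements of $X$ form the orbit set $X^n/\Sym_n$. For a CW complex $X$, the same formula defines the \emph{symmetric product} $\SP^n(X)$. It depends only on the homotopy type of $X$, and it is the starting point of the Dold--Thom description of homology~\cite{dold-thom}.

Homotopy type theory (HoTT)~\cite{hott-book} regards types as spaces up to homotopy, so one would expect $\SP^n$ to be an operation on types. The formula does not carry over, however, because it depends on which tuples are \emph{strictly} fixed by a permutation. The two obvious substitutes both fail. The set quotient discards all the higher structure of $X$. The homotopy quotient
\[
(S : B\Sym_n) \times (S \to X),
\]
where $B\Sym_n$ is the type of $n$-element sets, keeps too much: for $X=1$ it is $B\Sym_n$ rather than a point.

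For $n=2$, Buchholtz~\cite{buchholtz} removes the unwanted symmetries by taking the pushout of
\begin{equation}\label{eq:pairs}
X \longleftarrow B\Sym_2 \times X \longrightarrow (S : B\Sym_2) \times (S \to X),
\end{equation}
and proves that the result is a set whenever $X$ is. This is far from evident, since nothing has been truncated, and we cannot decide whether the two entries of a pair are equal. Paupa~\cite{paupa} has recently proved the corresponding statement for the third symmetric product. To our knowledge, neither a definition nor a proof has been given for any $n \geq 4$.

\subsection{Overview}

Two difficulties grow with $n$. The first is coherence. Entries of a tuple can coincide in many ways, and the span~\eqref{eq:pairs} has to be replaced by a punctured $n$-dimensional cube. Writing its colimit by hand involves cells of every dimension below $n$.

Here we use the main idea of Capriotti's thesis~\cite{capriotti}. In a \emph{two-level} type theory, one can speak of diagrams that commute strictly, and Reedy fibrant replacement produces the coherence data automatically. Since the two-level theory is conservative, whatever we conclude about fibrant types holds in HoTT. Section~\ref{sec:basic} recalls this setting, and Section~\ref{sec:realisation} constructs the colimits we need.

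The second difficulty is undecidability. Classically, one would represent an unordered tuple by its set of distinct entries and their multiplicities. Constructively, this normal form does not exist. Instead, we consider the proposition $P$ stating that a given representative can be made smaller. If $P$ holds, we conclude by induction. The colimit that we want to contract is therefore a type which $P$ implies to be contractible, and maps into such a type cannot distinguish our representative from a normal form. This argument is Lemma~\ref{lem:closed}. It is applied to categories in Section~\ref{sec:categories}, and to symmetric products in Section~\ref{sec:symmetric}.

\subsection{Contributions}

For each numeral $n \geq 1$, we obtain the following.
\begin{itemize}
\item An operation $\SP^n_G : \U \to \U$ in HoTT, for every subgroup $G$ of $\Sym_n$ (Definition~\ref{def:product}). For $n=2$ and $G = \Sym_2$, it is the pushout of~\eqref{eq:pairs}.
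\item A proof in HoTT that $\SP^n_G(X)$ is a set whenever $X$ is, namely the set quotient $X^n/G$ (Theorem~\ref{thm:main}). As a consequence, one can eliminate from $X^n/G$ into an \emph{arbitrary} type, using a finite amount of coherence data.
\item A proof that the simplicial model interprets $\SP^n_G(X)$ as the strict quotient $X^n/G$, up to weak equivalence, for every small Kan complex $X$ (Theorem~\ref{thm:simplicial}).
\end{itemize}
The second item is an instance of Theorem~\ref{thm:filtered}, which also applies to the orbit set of any action of a finite group on a set (Example~\ref{ex:orbits}). We use neither excluded middle, nor choice, nor resizing in the type theory.

One limitation should be stated clearly. The number $n$ is \emph{external}, as it is in~\cite{buchholtz,paupa}. We give a single construction and a single proof, which unfold to terms of HoTT for each numeral. We do not obtain a term of type $\mathbb{N} \to \U \to \U$.

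\subsection{Related work}

The closest results are those of~\cite{buchholtz} and~\cite{paupa}. We use neither, and we do not compare our presentation for $n=3$ with that of~\cite{paupa}. W\"arn~\cite{warn} proves other truncation results for pushouts without assuming decidable equality, by analysing their path spaces.

Two-level type theory and its conservativity are taken from~\cite{capriotti,acks}, and the Reedy techniques go back to Shulman~\cite{shulman}. Kraus~\cite{kraus} uses such diagrams to eliminate from propositional truncations. That finite homotopy colimits exist is to be expected from the $\infty$-categorical semantics of type theory~\cite{kapulkin}, and we claim no novelty for it. We give a direct proof because we need the explicit universal property.

Several ingredients are classical. Strict quotients are described as homotopy colimits of fixed point spaces by Dror Farjoun~\cite{farjoun}. Homotopy colimits are decomposed along flags by S\l{}omi\'nska~\cite{slominska}. Filtered categories are shown to be contractible by Quillen~\cite{quillen}. The types which a given proposition implies to be contractible form the \emph{closed modality} of~\cite{rss}.

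\section{Basic notions}\label{sec:basic}

\subsection{Two-level type theory}

By HoTT we mean intensional type theory with $\Pi$, $\Sigma$ and unit types (with their $\eta$-rules), the empty type, sums, natural numbers, and univalent universes closed under pushouts. Only the universal property of pushouts is used. We write $(a : A) \to B$ and $(a : A) \times B$ for dependent products and sums. The symbols $\vee$ and $\exists$, and the word ``merely'', refer to propositional truncation.

By the join construction~\cite{rijke}, this theory has propositional truncations and set quotients, and the type of finite sets in a universe $\U$ is equivalent to a type in $\U$. We treat it as small from now on.

We work in the two-level theory of~\cite[Chapter~4]{capriotti}. Its \emph{fibrant} types form a copy of HoTT. They are contained among the \emph{strict} types, which have their own natural numbers, and a strict equality satisfying uniqueness of proofs and function extensionality. The symbol $=$, and words such as \emph{equivalence} and \emph{contractible}, refer to the fibrant fragment.

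We also call a type fibrant if it is strictly isomorphic to a fibrant one, and write $\cong$ for strict isomorphism. In this sense, a product of fibrant types indexed by a strict finite set is fibrant. A \emph{fibration} is a function whose strict fibres are fibrant. Paths can be lifted along a fibration of fibrant types, by transport.

\begin{thm}[Conservativity; {\cite[Section~3.2]{capriotti}, \cite{acks}}]\label{thm:conservativity}
Presheaves on the syntax of HoTT form a model of two-level type theory, whose closed fibrant types and their terms are those of HoTT. In particular, every closed fibrant term determines a term of HoTT, and a type of HoTT which is inhabited in the two-level theory is inhabited in HoTT.
\end{thm}

Strict equality is interpreted in this model by judgemental equality. For each numeral, the strict diagrams below thus unfold to judgementally commuting diagrams in HoTT.

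\subsection{Reedy fibrant diagrams}

Let $K$ be a non-empty strict finite set, whose elements we call \emph{colours}. A \emph{face} is a non-empty subset of $K$.

\begin{defn}
A \emph{$K$-diagram} $D$ consists of a fibrant type $D_I : \U$ for each face $I$, and strictly functorial \emph{restriction} maps $D_I \to D_J$ for $J \subseteq I$. A \emph{map} of diagrams is a strictly natural transformation. We write $\Hom(D,E)$ for the type of such maps.
\end{defn}

Let $T \to D$ be a map, and $x : D_I$. A \emph{boundary} over $x$ is a strictly compatible family of elements $b_J : T_J$, for the faces $J \subsetneq I$, lying over the restrictions of $x$. The map is a \emph{Reedy fibration} if, for all $x$ and $b$, the elements of $T_I$ over $x$ with boundary $b$ form a fibrant type. A diagram $Z$ is \emph{Reedy fibrant} if $Z \to 1$ is a Reedy fibration. In that case, $Z_I(b)$ denotes the type of elements with boundary $b$.

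The next two lemmas are standard (see~\cite[Section~11]{shulman} and~\cite[Sections~4.4--4.5]{capriotti}). We recall the arguments, since we need a slight refinement.

\begin{lem}\label{lem:reedy}
Let $Z$ be Reedy fibrant.
\begin{enumerate}
\item Let $\mathcal{A} \subseteq \mathcal{A}'$ be sets of faces closed under subfaces. The compatible families of elements of $Z$ indexed by $\mathcal{A}$, and by $\mathcal{A}'$, form fibrant types, and restriction is a fibration between them.
\item If all the $Z_I$ are $k$-types, where $k \geq -2$, then so are all the $Z_I(b)$.
\item Every map of diagrams factors strictly as a levelwise equivalence followed by a Reedy fibration.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), add faces in order of size. Each step forms a dependent sum with the family $Z_I(b)$.

For (2), use induction on the size of $I$. The type of boundaries is an iterated sum of earlier families, hence a $k$-type. So $Z_I(b)$ is a fibre of a map between $k$-types.

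For (3), suppose that $D' \to D$ has been factored through $T$ on the proper subfaces of $I$. The pairs of an element of $D_I$ and a boundary over it form a fibrant type $M$, and we have a function $m : D'_I \to M$. Set $T_I :\equiv (x : D'_I) \times (y : M) \times (m\,x = y)$, with its restrictions and its map to $D_I$ read off from $y$.
\end{proof}

\begin{lem}\label{lem:hom}
Let $D$ be a diagram, and $Z$ a Reedy fibrant diagram.
\begin{enumerate}
\item The type $\Hom(D,Z)$ is fibrant. It is contractible if all the $Z_I$ are.
\item A Reedy fibration $Z' \to Z$ induces a fibration $\Hom(D,Z') \to \Hom(D,Z)$.
\item Let $f : D' \to D$ be a map, and $\mathcal{K}$ a class of types containing all the $Z_I(b)$. Suppose that, for every face $I$ and every family $T$ of types in $\mathcal{K}$ over $D_I$, precomposition
\[
\big((x : D_I) \to T(x)\big) \to \big((x' : D'_I) \to T(f_I\,x')\big)
\]
is an equivalence. Then $f^* : \Hom(D,Z) \to \Hom(D',Z)$ is an equivalence. In particular, this holds if $f$ is a levelwise equivalence.
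\end{enumerate}
\end{lem}
\begin{proof}
Write $\Hom_{\mathcal{A}}$ for maps defined on a set $\mathcal{A}$ of faces closed under subfaces. If $I \notin \mathcal{A}$ has all its proper subfaces in $\mathcal{A}$, then
\[
\Hom_{\mathcal{A} \cup \{I\}}(D,Z) \cong
(g : \Hom_{\mathcal{A}}(D,Z)) \times \big((x : D_I) \to Z_I(g(\partial x))\big),
\]
where $\partial x$ is the family of proper restrictions of $x$. Statements (1) and (3) follow by induction on $\mathcal{A}$, using Lemma~\ref{lem:reedy}(2) for contractibility. For (2), the lifts of a given map $D \to Z$ are described by the same formula, with the fibres of the Reedy fibration in place of $Z_I(b)$.
\end{proof}

\section{Realisation}\label{sec:realisation}

We now want the homotopy colimit of a diagram. It is convenient to replace the vertex of a cocone by a whole diagram, so that cocones become strict maps and compose strictly.

\subsection{Colimit equivalences}

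\begin{defn}
A diagram is \emph{homotopy constant} if it is Reedy fibrant and all its restriction maps are equivalences. A map $f : D \to E$ is a \emph{colimit equivalence} if
\[
f^* : \Hom(E,Z) \to \Hom(D,Z)
\]
is an equivalence for every homotopy constant $Z$.
\end{defn}

For a type $Y$, let $\const{Y}$ be the strictly constant diagram. Lemma~\ref{lem:reedy}(3) gives a levelwise equivalence $\const{Y} \to Y^\Delta$ into a homotopy constant diagram. We think of $\Hom(D,Y^\Delta)$ as the type of coherent cocones from $D$ to $Y$. A map out of $\const{Y}$ is determined by its component at the largest face:
\[
\Hom(\const{Y},Z) \cong (Y \to Z_K).
\]
In particular, if all the restrictions of $Z$ are equivalences, we have a levelwise equivalence $\const{Z_K} \to Z$.

Colimit equivalences satisfy 2-out-of-3, and include the levelwise equivalences. They are closed under sums indexed by a fibrant type, since $\Hom(-,Z)$ turns these into products. Finally, if $E$ is Reedy fibrant and $f = g$ in $\Hom(D,E)$, then $f$ is a colimit equivalence if and only if $g$ is.

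\begin{defn}
A \emph{realisation} of $D$ is a colimit equivalence $\eta : D \to R$, with $R$ homotopy constant. We write $|D|$ for the type $R_K$.
\end{defn}

A realisation gives, for every type $Y$, the expected universal property:
\begin{equation}\label{eq:universal}
(|D| \to Y) \simeq \Hom(R,Y^\Delta) \simeq \Hom(D,Y^\Delta).
\end{equation}
For each colour $c$, it also gives a map $\iota : D_{\{c\}} \to R_{\{c\}} \simeq |D|$.

\begin{lem}\label{lem:invariance}
Any two realisations of a diagram are equivalent, compatibly with the maps $\eta$. If $f : D \to E$ is a colimit equivalence, and one of $D$ and $E$ has a realisation, then so does the other, with the same codomain.
\end{lem}
\begin{proof}
Given realisations $\eta : D \to R$ and $\eta' : D \to R'$, we find $\phi$ and $\psi$ with $\phi\eta = \eta'$ and $\psi\eta' = \eta$. Then $\psi\phi\eta = \eta$, hence $\psi\phi = \id$, and symmetrically.

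A realisation of $E$ can be composed with $f$. Conversely, if $\eta : D \to R$ is a realisation, there is $\eta' : E \to R$ with $\eta' f = \eta$, and it is a colimit equivalence by 2-out-of-3.
\end{proof}

\subsection{Links}

Realisations will be constructed by adding one colour at a time. Let $K = K' \sqcup \{c\}$, with $K'$ non-empty.

Suppose given a type $A$, a $K'$-diagram $D^\partial$, and for each $a : A$ a $K'$-diagram $D^a$ with a map $p_a : D^a \to D^\partial$. We \emph{assemble} them into a $K$-diagram by setting, for faces $I \subseteq K'$,
\[
D_{\{c\}} :\equiv A, \qquad D_I :\equiv D^\partial_I, \qquad
D_{I \cup \{c\}} :\equiv (a : A) \times D^a_I.
\]
We call $D^a$ the \emph{link} of $a$.

Every Reedy fibrant diagram $Z$ has this form, up to strict isomorphism: let $Z^z_I$ be the fibre of the fibration $Z_{I \cup \{c\}} \to Z_{\{c\}}$ over $z$. The map $Z^z \to Z^\partial$ is a Reedy fibration, because its fibres at $I$ are the types $Z_{I \cup \{c\}}(b)$. If $Z$ is homotopy constant, then so is $Z^\partial$, and each $Z^z$ is Reedy fibrant and levelwise contractible, hence also homotopy constant.

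For a map $u : L \to Z^\partial$ of $K'$-diagrams, let $\Lift(u,z)$ be the fibre over $u$ of the fibration $\Hom(L,Z^z) \to \Hom(L,Z^\partial)$. Sorting the components of a map according to their faces, we get
\begin{equation}\label{eq:links}
\Hom(D,Z) \cong (f : \Hom(D^\partial,Z^\partial)) \times
\big((a : A) \to (z : Z_{\{c\}}) \times \Lift(f p_a, z)\big).
\end{equation}

\begin{lem}\label{lem:links}
Let $D \to E$ be a map of assembled diagrams which is the identity on $A$. If $D^\partial \to E^\partial$ and all the maps $D^a \to E^a$ are colimit equivalences, then so is $D \to E$.
\end{lem}
\begin{proof}
Let $Z$ be homotopy constant. Precomposition is an equivalence on the first component of~\eqref{eq:links}. It is also an equivalence on the total type and on the base of each fibration defining $\Lift$, hence on the fibres.
\end{proof}

A span of types $A \xleftarrow{u} M \xrightarrow{v} B$ determines a $K$-diagram $[A,M,B]$. Its value is $A$ on the faces of $K'$, $B$ on $\{c\}$, and $M$ on all other faces.

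\begin{lem}\label{lem:span}
The diagram $[A,M,B]$ has a realisation, equivalent to the pushout $C$ of the span.
\end{lem}
\begin{proof}
We first make the pushout square strict. Define
\[
A' :\equiv (a : A) \times (y : C) \times (\inl\,a = y), \qquad
u'\,m :\equiv (u\,m, \inr(v\,m), \glue\,m).
\]
The first projection gives a levelwise equivalence $[A',M,B] \to [A,M,B]$. The second projection $l : A' \to C$ and $\inr$ form a strictly commuting square, which is still a pushout. We get a map $[A',M,B] \to \const{C}$, and by Lemma~\ref{lem:invariance} it is enough to show that this is a colimit equivalence.

Let $Z$ be homotopy constant. By Lemma~\ref{lem:reedy}(1), the restriction
\[
(\alpha,\beta) : Z_K \to Z_{K'} \times Z_{\{c\}}
\]
is a fibration. Let $\Lambda$ be its family of fibres. A map $[A',M,B] \to Z$ is determined by its components at $K'$, $\{c\}$ and $K$, so
\[
\Hom([A',M,B],Z) \cong (f : A' \to Z_{K'}) \times (g : B \to Z_{\{c\}}) \times
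\big((m : M) \to \Lambda(f(u'm), g(v\,m))\big).
\]
Both $\alpha$ and $\beta$ are equivalences. For $y : Z_K$, the type $(y' : Z_K) \times \Lambda(\alpha y, \beta y')$ is therefore contractible, being equivalent to a fibre of $\alpha$. Hence there are equivalences $(y = y') \simeq \Lambda(\alpha y,\beta y')$ sending $\refl$ to $y$.

Through these equivalences, the displayed type becomes the type of cocones from the span to $Z_K$. The map from $\Hom(\const{C},Z) \cong (C \to Z_K)$ becomes $h \mapsto (h \circ l, h \circ \inr, \lambda m.\refl)$, which is an equivalence by the universal property of the pushout.
\end{proof}

\begin{thm}\label{thm:realisation}
Every $K$-diagram $D$ has a realisation.
\end{thm}
\begin{proof}
By strict induction on the number of colours. With one colour, $D$ is already homotopy constant. Otherwise, write $K = K' \sqcup \{c\}$. By Lemmas~\ref{lem:reedy}(3) and~\ref{lem:invariance}, we may assume that $D$ is Reedy fibrant, and so assembled from $A$, $D^\partial$ and links $D^a$.

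By induction, we have a realisation $\eta : D^\partial \to R$, and for each $a : A$ a realisation $\theta : D^a \to R'$. Since $R$ is homotopy constant, there is $\phi : R' \to R$ with a path $\phi\theta = \eta p_a$. Factor $\phi$ as a levelwise equivalence $j : R' \to R^a$ followed by a Reedy fibration $\pi_a : R^a \to R$. By Lemma~\ref{lem:hom}(2), we can lift the path. This gives $\eta_a : D^a \to R^a$, with $j\theta = \eta_a$, such that $\pi_a\eta_a$ is \emph{strictly} equal to $\eta p_a$. In particular, $\eta_a$ is a realisation.

Assemble $A$, $R$ and the $R^a$ into a diagram $E$. The maps $\eta$ and $\eta_a$ define a map $D \to E$, which is a colimit equivalence by Lemma~\ref{lem:links}. Restriction from the face $K'$ defines a levelwise equivalence
\[
\big[\,R_{K'},\ (a : A) \times R^a_{K'},\ A\,\big] \to E.
\]
The conclusion follows from Lemmas~\ref{lem:span} and~\ref{lem:invariance}.
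\end{proof}

The proof exhibits $|D|$ as the pushout of $|D^\partial| \leftarrow (a : A) \times |D^a| \to A$. Every realisation is thus an iterated pushout.

\subsection{Acyclic diagrams}

\begin{defn}
A diagram $E$ is \emph{acyclic} if $|E|$ is contractible.
\end{defn}

By Lemma~\ref{lem:invariance}, $E$ is acyclic if and only if $E \to 1$ is a colimit equivalence. Note that acyclicity is a \emph{fibrant} proposition, so we may eliminate truncations when proving it.

We will need two criteria. The first says that a cone is acyclic.

\begin{lem}\label{lem:cone}
Let $c$ be a colour. Suppose that $E_{\{c\}}$ is contractible, and that $E_{I \cup \{c\}} \to E_I$ is an equivalence for every face $I$ not containing $c$. Then $E$ is acyclic.
\end{lem}
\begin{proof}
If $c$ is the only colour, there is nothing to prove. Otherwise, we may assume that $E$ is Reedy fibrant, since the hypotheses are invariant under levelwise equivalence. Let $a$ be the centre of $E_{\{c\}}$. Then $p_a : E^a \to E^\partial$ is a levelwise equivalence.

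Let $Z$ be homotopy constant. By~\eqref{eq:links} and Lemma~\ref{lem:hom}(3),
\begin{align*}
\Hom(E,Z)
&\simeq (z : Z_{\{c\}}) \times (f : \Hom(E^\partial,Z^\partial)) \times \Lift(f p_a,z) \\
&\simeq (z : Z_{\{c\}}) \times \Hom(E^a,Z^z).
\end{align*}
The last factor is contractible by Lemma~\ref{lem:hom}(1), so evaluation at $a$ is an equivalence $\Hom(E,Z) \to Z_{\{c\}}$. Its composite with $\Hom(1,Z) \to \Hom(E,Z)$ is the restriction $Z_K \to Z_{\{c\}}$, also an equivalence. Hence $E \to 1$ is a colimit equivalence.
\end{proof}

The second criterion replaces a case distinction on an undecidable proposition.

\begin{lem}\label{lem:closed}
Let $f : E' \to E$ be a map of diagrams, and $P$ a proposition. Suppose that $E'$ is acyclic, and that $P$ implies that $E$ is acyclic. Suppose also that every fibre $F$ of every $f_I$ is a set such that
\begin{enumerate}
\item[(a)] $P \vee \|F\|$;
\item[(b)] $P \vee (u = v)$, for all $u, v : F$.
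\end{enumerate}
Then $E$ is acyclic.
\end{lem}
\begin{proof}
Call a type \emph{closed} if $P$ implies that it is contractible. We claim that the constant map $T \to (F \to T)$ is an equivalence, for every closed $T$ and every fibre $F$.

The claim is a proposition, and it holds if $P$ does. By (a), we may thus assume given $u : F$. For each $v : F$, the constant map $T \to ((u = v) \to T)$ is an equivalence by (b): either $P$ holds and both sides are contractible, or $u = v$ is an inhabited proposition. Therefore evaluation at $u$, which is the composite
\[
(F \to T) \to \big((v : F) \to (u = v) \to T\big) \simeq T,
\]
is an equivalence. The constant map is a section of it, and the claim follows.

Now let $\eta : E \to R$ be a realisation. If $P$ holds, all the $R_I$ are contractible, so the types $R_I(b)$ are closed by Lemma~\ref{lem:reedy}(2). By the claim, Lemma~\ref{lem:hom}(3) applies to $f$ and the class of closed types. Consider the maps
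\[
\Hom(1,R) \to \Hom(R,R) \xrightarrow{\eta^*} \Hom(E,R) \xrightarrow{f^*} \Hom(E',R).
\]
We have just shown that $f^*$ is an equivalence. So is $\eta^*$, and so is the whole composite, because $E'$ is acyclic. Hence the first map is an equivalence, and the identity of $R$ is equal to a map factoring through $1$. It follows that $R_K$ is contractible.
\end{proof}

\section{Categories of bounded rank}\label{sec:categories}

From now on, $d \geq 1$ is a strict natural number, and $K = \{1,\dots,d\}$. In this section, a \emph{category} is a small univalent category in the fibrant fragment~\cite{aks}. Its morphisms form sets, and identifications of objects correspond to isomorphisms.

\begin{defn}
A category $\C$ is \emph{$d$-ranked} if each object $a$ is given a natural number $r(a)$, with $1 \leq r(a) \leq d$, such that every morphism $a \to b$ satisfies $r(b) \leq r(a)$, and is invertible if $r(b) = r(a)$.

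The \emph{nerve} of $\C$ is the following $K$-diagram $N\C$. An element of $N\C_I$ consists of an object $a_i$ of rank $i$ for each $i \in I$, a morphism $f_{ij} : a_i \to a_j$ for each pair $i > j$ in $I$, and a proof of $f_{jk} f_{ij} = f_{ik}$ for each triple $i > j > k$ in $I$. Restriction forgets components.
\end{defn}

The nerve mentions only non-invertible morphisms. The isomorphisms are accounted for by the paths in the type of objects.

\begin{defn}
A category is \emph{pseudo-filtered} if:
\begin{enumerate}
\item for all morphisms $b \leftarrow a \to c$, there merely exist morphisms $b \to u \leftarrow c$;
\item for all $y, y' : a \to b$, there merely exists $g : b \to u$ with $g y = g y'$.
\end{enumerate}
\end{defn}

Let $\pi_0\C$ be the set quotient of the objects of $\C$ which identifies the endpoints of every morphism. We write $[a]$ for the class of $a$. If $\pi_0\C$ is contractible, pseudo-filtered means filtered.

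\begin{thm}\label{thm:filtered}
Let $\C$ be a pseudo-filtered $d$-ranked category. There is an equivalence $|N\C| \simeq \pi_0\C$ which sends $\iota(a)$ to $[a]$. In particular, $|N\C|$ is a set.
\end{thm}
\begin{proof}
For $q : \pi_0\C$, let $E^q_I$ consist of an element of $N\C_I$ together with a proof of $[a_i] = q$ for each $i \in I$. This defines a diagram $E^q$. All the $a_i$ have the same class, and $\pi_0\C$ is a set, so the left map in
\[
N\C \longleftarrow (q : \pi_0\C) \times E^q \longrightarrow \const{\pi_0\C}
\]
is a levelwise equivalence. If every $E^q$ is acyclic, the right map is a sum of colimit equivalences. The theorem then follows from Lemma~\ref{lem:invariance}, the value on $\iota(a)$ being read off from the one-element faces.

It is therefore enough to show that $E^{[t]}$ is acyclic for every object $t$. The rank of $t$ is one of the strict numbers $m = 1,\dots,d$, and we use strong induction on $m$. Define
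\[
P :\equiv \exists\, u,\ \exists\, (g : t \to u),\ r(u) < m.
\]
If $P$ holds, then $[t] = [u]$ for an object $u$ of smaller rank, so $E^{[t]}$ is acyclic by induction. Since ranks can be compared, we also have:
\begin{equation}\label{eq:dichotomy}
\text{for every } g : t \to u, \text{ either } P \text{ holds or } g \text{ is invertible.}
\end{equation}

Let $E'$ be the nerve of the slice over $t$. Explicitly, an element of $E'_I$ is an element of $N\C_I$, together with morphisms $y_i : a_i \to t$ and proofs of $y_j f_{ij} = y_i$. Each $y_i$ yields a proof of $[a_i] = [t]$, so we have a map $f : E' \to E^{[t]}$. We check the remaining hypotheses of Lemma~\ref{lem:closed}.

\emph{The diagram $E'$ is acyclic.} We apply Lemma~\ref{lem:cone} with the colour $m$. A morphism to $t$ from an object of rank $m$ is invertible, so $E'_{\{m\}}$ is contractible by univalence of $\C$, with centre $(t,\id)$.

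Let $I$ be a face not containing $m$. If $I$ has an element below $m$, both $E'_I$ and $E'_{I \cup \{m\}}$ are empty, because morphisms cannot raise the rank. Otherwise, consider a fibre of $E'_{I \cup \{m\}} \to E'_I$. The pair $(a_m,y_m)$ contracts to $(t,\id)$. Each $f_{im}$, with its proof of $y_m f_{im} = y_i$, then contracts to $y_i$. What remains are the propositions $y_j f_{ij} = y_i$, which hold. The fibre is thus contractible.

\emph{The fibres of $f$.} Take an element of $E^{[t]}_I$, and let $a$ be its object of least rank. A compatible family $(y_i)$ is determined by its component at $a$, and the proofs of $[a_i] = [t]$ are unique. So the fibre is equivalent to the set $\C(a,t)$, where $[a] = [t]$.

For condition (b), let $y, y' : a \to t$, and choose $g : t \to u$ with $gy = gy'$. By~\eqref{eq:dichotomy}, either $P$ holds or $y = y'$.

For condition (a), consider the proposition $\varphi(a) :\equiv P \vee \|\C(a,t)\|$. Let $s : a \to a'$ be any morphism. Composition with $s$ shows that $\varphi(a')$ implies $\varphi(a)$. Conversely, given $y : a \to t$, choose morphisms $h : a' \to u$ and $g : t \to u$. By~\eqref{eq:dichotomy}, either $P$ holds, or we have $g^{-1}h : a' \to t$. Hence $\varphi(a)$ implies $\varphi(a')$. By univalence for propositions, $\varphi$ factors through $\pi_0\C$. Since $\varphi(t)$ holds, so does $\varphi(a)$ whenever $[a] = [t]$.
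\end{proof}

\begin{example}\label{ex:orbits}
Let $G$ be a finite group with at most $d$ elements, acting on a set $X$. Consider the category of inhabited transitive finite $G$-sets $O$ equipped with an equivariant map $O \to X$, ranked by the size of $O$. It is pseudo-filtered, because pushouts and coequalisers of such $G$-sets, computed in sets, are again finite and transitive.

Every object merely receives a morphism from one of the form $g \mapsto gx : G \to X$, so its set of components is $X/G$. Theorem~\ref{thm:filtered} thus presents the orbit set as an iterated pushout, even though the stabilisers need not be decidable.
\end{example}

\section{Symmetric products}\label{sec:symmetric}

\subsection{The construction}

An unordered tuple can be described by a finite set of entries, each with a multiplicity. When two entries are merged, their multiplicities add up. The only feature of multiplicities that we need is that they can be pushed forward along surjections.

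\begin{defn}
A \emph{shape} $W$ assigns a set $W(S)$ to each finite set $S$, and a function $s_* : W(S) \to W(T)$ to each surjection $s : S \to T$, preserving identities and composition. For $w : W(S)$ and $v : W(T)$, a \emph{merging} $(S,w) \to (T,v)$ is a surjection $s$ such that $s_* w = v$.
\end{defn}

Being a merging is a proposition. Shapes belong entirely to the fibrant fragment.

\begin{defn}\label{def:flags}
Let $W$ be a shape, and $X : \U$ any type. The \emph{diagram of flags} $B(W,X)$ is the $K$-diagram whose elements at a face $I$ consist of:
\begin{itemize}
\item a set $S_i$ with $i$ elements, and an element $w_i : W(S_i)$, for each $i \in I$;
\item functions $s_{ij} : S_i \to S_j$ for $i > j$, and \emph{labellings} $x_i : S_i \to X$, such that $s_{jk} \circ s_{ij}$ is strictly equal to $s_{ik}$, and $x_j \circ s_{ij}$ is strictly equal to $x_i$;
\item a proof that $s_{ij}$ is a merging $(S_i,w_i) \to (S_j,w_j)$, for each $i > j$.
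\end{itemize}
Restriction forgets components.
\end{defn}

This is where strict equality does its work. The types $B(W,X)_I$ are fibrant, since the functions in the second item are freely determined by the maps between consecutive sets and the labelling of the smallest one. At the same time, restriction is strictly functorial. No coherence conditions on the labellings are needed, although $X$ may have any truncation level.

For $n \geq 1$ and a subgroup $G$ of $\Sym_n$, let $W_G(S)$ be the set of surjections $\{1,\dots,n\} \to S$, modulo precomposition with elements of $G$. Surjections act by postcomposition. For $G = \Sym_n$, an element of $W_G(S)$ amounts to a family of positive multiplicities with sum $n$.

\begin{defn}\label{def:product}
Let $n \geq 1$ be a strict natural number, and take $d :\equiv n$. The \emph{$G$-symmetric product} of a type $X$ is
\[
\SP^n_G(X) :\equiv |B(W_G,X)|.
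\]
We write $\SP^n(X)$ when $G = \Sym_n$. The map $\kappa : X^n \to \SP^n_G(X)$ sends $x$ to $\iota(\{1,\dots,n\},[\id],x)$.
\end{defn}

\begin{example}
For $n=2$ and $G = \Sym_2$, the diagram of flags is equivalent to the span~\eqref{eq:pairs}. For $n=3$ and $G = \Sym_3$, its values are as follows, up to equivalence.
\[
\begin{array}{c|c|c}
\{1\} & \{2\} & \{3\} \\ \hline
X & X^2 & (S : B\Sym_3) \times (S \to X)
\end{array}
\qquad
\begin{array}{c|c|c|c}
\{1,2\} & \{1,3\} & \{2,3\} & \{1,2,3\} \\ \hline
X & B\Sym_3 \times X & B\Sym_2 \times X^2 & B\Sym_2 \times X
\end{array}
\]
\end{example}

\subsection{Symmetric products of sets}

When $X$ is a set, flags are chains in an ordinary category $\C(W,X)$. Its objects are triples $(S,w,x)$, where $S$ is a finite set with between $1$ and $d$ elements, $w : W(S)$, and $x : S \to X$. A morphism $(S,w,x) \to (T,v,y)$ is a merging $s$ such that $y \circ s = x$.

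\begin{prop}\label{prop:shape}
For every shape $W$ and every set $X$, there is an equivalence
\[
|B(W,X)| \simeq \pi_0\,\C(W,X)
\]
which sends $\iota(a)$ to $[a]$.
\end{prop}
\begin{proof}
The category $\C(W,X)$ is univalent, because $X$ and the $W(S)$ are sets. It is $d$-ranked by size, since a surjection between finite sets of the same size is invertible.

It is also pseudo-filtered. Given morphisms from $(S,w,x)$ to $(T,v,y)$ and $(T',v',y')$, let $V$ be the pushout of the two surjections in sets. It is finite, being the quotient of a finite set by a decidable equivalence relation. Both $T$ and $T'$ surject onto it, so it has between $1$ and $d$ elements. Equip it with the pushforward of $w$, and with the labelling induced by $y$ and $y'$. This gives the required cospan. Similarly, given two parallel morphisms into $(T,v,y)$, we equip their coequaliser in sets with the pushforward of $v$ and the labelling induced by $y$.

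Finally, there is a map $B(W,X) \to N\C(W,X)$, which turns the strict equalities of a flag into paths. Each component of the image is defined from the restriction of the flag to the one, two or three colours concerned, so this map is strictly natural. It is a levelwise equivalence: on both sides, an element amounts to a chain of consecutive mergings and a labelling of the smallest set. Now apply Theorem~\ref{thm:filtered} and Lemma~\ref{lem:invariance}.
\end{proof}

\begin{thm}\label{thm:main}
For every numeral $n \geq 1$, the operation $\SP^n_G$ and the map $\kappa$ are definable in HoTT, uniformly in the subgroup $G$. Furthermore, HoTT proves that, if $X$ is a set, then $\SP^n_G(X)$ is a set, and $\kappa$ induces an equivalence
\[
X^n/G \simeq \SP^n_G(X)
\]
from the set quotient.
\end{thm}
\begin{proof}
We first argue in the two-level theory. By Proposition~\ref{prop:shape}, it is enough to show that $x \mapsto [(\{1,\dots,n\},[\id],x)]$ induces an equivalence $X^n/G \simeq \pi_0\,\C(W_G,X)$.

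A surjection $u : \{1,\dots,n\} \to S$ is a morphism
\[
(\{1,\dots,n\},[\id],x \circ u) \to (S,[u],x).
\]
Taking $u \in G$, so that $[u] = [\id]$, shows that our map is well defined on orbits. In the other direction, send $(S,[u],x)$ to the orbit of $x \circ u$. This does not depend on the representative $u$, and it is constant along morphisms. One composite is evidently the identity, and the displayed morphism shows that the other one is.

For a numeral $n$, the operation, the map $\kappa$ and this proof are closed terms of fibrant types, with $G$ and $X$ abstracted as fibrant variables. Theorem~\ref{thm:conservativity} turns them into terms of HoTT.
\end{proof}

The universal property of a set quotient only describes its maps into sets. Combining Theorem~\ref{thm:main} with~\eqref{eq:universal}, we can describe its maps into any type.

\begin{cor}
For every numeral $n \geq 1$, every set $X$ and every type $Y$, HoTT proves
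\[
(X^n/G \to Y) \simeq \Hom(B(W_G,X),Y^\Delta).
\]
The right side is an iterated sum with $2^n-1$ components, whatever the truncation level of $Y$.
\end{cor}

The same results hold for any other shape. For example, the constant shape $W(S) :\equiv 1$ gives the type of non-empty collections of at most $d$ points without multiplicities. By Proposition~\ref{prop:shape}, this construction also sends sets to sets.

\subsection{The simplicial model}

It remains to check that Definition~\ref{def:product} deserves its name for types which are not sets. We do this in the simplicial model~\cite{kl}, and the metatheory of this subsection is classical. The universes of that model are closed under pushouts in our sense, because having a pushout is a proposition, and it holds at every vertex of the space of spans.

\begin{thm}\label{thm:simplicial}
Let $G$ be a subgroup of $\Sym_n$, and $X$ a small Kan complex. The interpretation of $\SP^n_G(X)$ is weakly equivalent to the strict quotient $X^n/G$ of simplicial sets.
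\end{thm}
\begin{proof}
The diagram of flags is interpreted by a strict diagram $B(X)$ of Kan complexes. The diagram $Y^\Delta$ is a Reedy fibrant replacement of a constant one, and on an inverse category the Reedy model structure is the injective one. Hence $\Hom(B(X),Y^\Delta)$ is interpreted by the derived mapping space from $B(X)$ to $\const{Y}$. By~\eqref{eq:universal}, the interpretation of $\SP^n_G(X)$ is the homotopy colimit $L(X)$ of $B(X)$.

Postcomposition of labellings makes $B(X)$ strictly functorial in $X$, and it preserves weak equivalences. We can therefore regard each $B(-)_I$, and $L$, as an endofunctor of the $\infty$-category of spaces.

We claim that they preserve geometric realisations of simplicial objects. The fibre of $B(X)_I \to B(1)_I$ over a flag with smallest set $S$ is $X^S$, naturally in $X$. Colimits of spaces are stable under pullback, so the comparison map $|B(X_\bullet)_I| \to B(|X_\bullet|)_I$ can be examined fibrewise over $B(1)_I$. There it is $|X_\bullet^S| \to |X_\bullet|^S$, which is an equivalence because $S$ is finite. The claim for $L$ follows, since colimits commute with each other.

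On a discrete space $T$, Theorem~\ref{thm:main} shows that $L(T)$ is discrete and that $\kappa$ induces a bijection $T^n/G \to L(T)$. This bijection is natural in $T$, because $\kappa$ is natural up to homotopy. Finally, every simplicial set is the geometric realisation of its discrete spaces of simplices $X_m$. Therefore
\[
L(X) \simeq \big|[m] \mapsto L(X_m)\big| \simeq \big|[m] \mapsto X_m^n/G\big| \simeq X^n/G. \qedhere
\]
\end{proof}

\section{Further work}

The realisation of Theorem~\ref{thm:realisation} is built by recursion on a strict number of colours, and this is why $n$ has to be a numeral. We do not know whether the symmetric products of an arbitrary type can be defined in HoTT as a family indexed by the internal natural numbers. Such a family, with its stabilisation maps, would give the infinite symmetric product.

The Dold--Thom theorem is the natural next goal. In any fixed degree, it already follows classically from a sufficiently high finite symmetric product, so the constructions of this paper are enough to state it in HoTT, one degree at a time. We have not attempted to prove it.

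\end{document}
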